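\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Hom}{\operatorname{Hom}\nolimits}
\newcommand{\Coker}{\operatorname{Coker}\nolimits}
\newcommand{\pd}{\operatorname{pd}\nolimits}
\newcommand{\depth}{\operatorname{depth}\nolimits}
\newcommand{\Tor}{\operatorname{Tor}\nolimits}
\newcommand{\Ext}{\operatorname{Ext}\nolimits}
\newcommand{\Tatetor}{\operatorname{\widehat{Tor}}\nolimits}
\newcommand{\Tateext}{\operatorname{\widehat{Ext}}\nolimits}
\renewcommand{\H}{\operatorname{H}\nolimits}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\cx}{\operatorname{cx}\nolimits}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Dsg}{\mathrm{D}_{\mathrm{sg}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
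\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Lengths of homology]{On the lengths of homology modules over complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to scaling and limits, the sequences that occur as lengths of stable $\Tor$ and $\Ext$ for modules of finite complete intersection dimension. Every such sequence is a nonnegative series in explicit pure sequences. Conversely, every pure sequence occurs, and it does so over an Artinian complete intersection. This describes all the linear inequalities that the lengths satisfy.
\end{abstract}

\maketitle

\section{Introduction}

Auslander \cite{Au} and Lichtenbaum \cite{Li} proved that $\Tor$ is rigid over a regular local ring: for finitely generated modules, once one $\Tor$ vanishes, so do all the later ones. Over a complete intersection of codimension $c$ this fails, and a series of substitutes has been found. Murthy \cite{Mu} showed that $c+1$ consecutive zeros suffice. In \cite{Jo1}, \cite{Jo2} and \cite{AB1} the codimension was replaced by the complexity of one of the modules, and the theory was extended to modules of finite complete intersection dimension. Bergh \cite{Be} allowed equal odd gaps between the zeros. Bergh and Jorgensen \cite{BJ} then showed that $c$ zeros of this kind in stable (co)homology force infinitely many others.

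Over unramified regular rings, rigidity reflects a family of inequalities between the lengths of the $\Tor$ modules, namely the nonnegativity of the partial Euler characteristics. Over complete intersections, the numerical invariants of Gulliksen \cite{Gu}, Hochster \cite{Ho} and Dao \cite{Da} record only the leading asymptotic behavior of these lengths. One would like to know which sequences of lengths are possible.

In this paper we answer this question for stable (co)homology, up to scaling and limits. The answer is given in terms of \emph{pure sequences}. A pure sequence of degree $m$ lists the absolute values, at the integers, of a monic polynomial with $m$ distinct integer roots, with zeros inserted by a fixed rule. Here are examples of degrees $0$, $1$ and $2$:
\begin{gather*}
\dots,1,0,1,0,1,0,1,\dots\\
\dots,3,0,2,0,1,0,0,1,0,2,0,3,\dots\\
\dots,8,0,3,0,0,1,0,0,3,0,8,\dots
\end{gather*}

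In Section 3 we consider a module $M$ of finite complete intersection dimension and complexity $c$, over an arbitrary local ring, and a module $N$ for which the stable homology has finite length. We prove that there are real numbers $\lambda_\pi\ge0$ with
\[
\ell\bigl(\Tatetor_n(M,N)\bigr)=\sum_{\pi}\lambda_\pi\,\pi(n)\qquad\text{for all }n\in\Z,
\]
where $\pi$ runs over the pure sequences of degree less than $c$ (Theorem \ref{main}). The same holds for stable cohomology. For homology of finite length, we also turn the vanishing theorem of \cite{BJ} into an inequality with optimal constants.

In Section 4 we prove the converse: over one complete intersection of codimension $c$, every finite sum of pure sequences of degree less than $c$ is a sequence of lengths (Theorem \ref{realize}). Hence a linear inequality between the lengths holds universally exactly when it holds for the pure sequences. We then show that all these sequences occur over Artinian complete intersections as well, of larger codimension (Theorem \ref{artinian}).

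The results are modeled on Boij--S\"oderberg theory \cite{BS}. Pure sequences are the cohomology tables of the supernatural sheaves of Eisenbud and Schreyer, read along one line. From \cite{ES1} and \cite{ES2} we take the construction of pure complexes, the functionals that come with them, and the idea of a greedy decomposition; see \cite{EE} for the extension of that theory to free complexes. The link between complete intersections and sheaves on projective space is developed in \cite{BW}. What has to be overcome here is that the tables are periodic, so that a greedy algorithm has nowhere to start, and that there need not be a ground field. We deal with this by truncating, decomposing the table of the resulting complex, and averaging. The closest earlier numerical results that we know concern Betti numbers, in codimension two \cite{AB2} and over regular rings and hypersurfaces \cite{BEKS}.

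Section 2 fixes notation and records the properties of pure sequences that we need.

\section{Stable (co)homology and pure sequences}

Local rings are commutative and Noetherian, and $\ell$ denotes length. Let $(A,\m,k)$ be a local ring and $M$ a finitely generated $A$-module. The \emph{complexity} $\cx M$ is the least integer $c\ge 0$ such that the $n$th Betti number of $M$ is $O(n^{c-1})$. Following \cite{AGP}, we say that $M$ has \emph{finite CI-dimension} if there are local homomorphisms $A\to R\leftarrow Q$, the first flat and the second surjective with kernel generated by a regular sequence, such that $\pd_Q(R\otimes_AM)<\infty$. Every finitely generated module over a complete intersection has this property, and its complexity is at most the codimension.

Suppose that $M$ has finite CI-dimension. By \cite[Theorem 5.10]{AGP}, the diagram can be chosen so that the regular sequence has length $\cx M$. After localizing $R$ at a prime minimal over $\m R$, and $Q$ at its preimage, we may also assume that $R/\m R$ has finite length. The functor $R\otimes_A-$ then multiplies lengths by $\ell(R/\m R)$.

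By \cite[Theorem 1.4]{AGP}, the module $M$ has finite Gorenstein dimension. It therefore has a \emph{complete resolution}: an exact complex $\mathbf T$ of finitely generated free modules, with $\Hom_A(\mathbf T,A)$ exact, that agrees with a free resolution of $M$ in high degrees. For any $A$-module $N$ one sets
\[
\Tatetor^A_n(M,N)=\H_n(\mathbf T\otimes_AN),\qquad \Tateext_A^n(M,N)=\H^n(\Hom_A(\mathbf T,N)).
\]
These agree with $\Tor^A_n(M,N)$ and $\Ext_A^n(M,N)$ for $n>\depth A-\depth M$. They have finite length if $N$ does, and also if $N$ is finitely generated and $M$ has finite projective dimension on the punctured spectrum. For $N=k$ the lengths are the ranks in the minimal complete resolution of $M$.

A \emph{sequence} will mean a function $\Z\to\mathbb R$.

\begin{definition}\label{pure}
Let $h$ be an integer and $Z$ a finite set of integers. The function
\[
\nu(j)=h+2j+\#\{z\in Z\mid z>j\}
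\]
is strictly increasing on $\Z$. The \emph{pure sequence} $\pi_{h,Z}$ is defined by
\[
\pi_{h,Z}(\nu(j))=\prod_{z\in Z}|j-z|\qquad (j\in\Z),
\]
and by $\pi_{h,Z}(n)=0$ when $n$ is not a value of $\nu$. Its \emph{degree} is the number of elements of $Z$.
\end{definition}

We call a set of integers $\cdots<n_{-1}<n_0<n_1<\cdots$ a \emph{chain} if all the steps $n_{i+1}-n_i$ are at least $2$, and the \emph{excess} $\sum_i(n_{i+1}-n_i-2)$ is finite. A run of $r$ consecutive elements of $Z$ produces a step of size $r+2$ in the support of $\pi_{h,Z}$. Thus taking supports gives a bijection between the pure sequences of degree $m$ and the chains of excess $m$. In particular, the pure sequences of degree $m$ are permuted by translations of $\Z$ and by $n\mapsto-n$. On its support, such a sequence is asymptotic to $|n/2|^m$ in both directions.

\begin{lemma}\label{closed}
Fix $m\ge0$. A sequence is a pointwise limit of finite nonnegative combinations of pure sequences of degree at most $m$ if and only if it is the sum of a pointwise convergent series $\sum\lambda_\pi\pi$, with $\lambda_\pi\ge0$, taken over these sequences.
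\end{lemma}

\begin{proof}
A series is the limit of its partial sums. For the converse, note that a chain of excess at most $m$ meets every interval of $m+2$ integers. We may therefore rescale each pure sequence of degree at most $m$ so that its values at $0,\dots,m+1$ add up to $1$. Let $\mathcal P$ be the resulting countable subset of the metrizable space $\mathbb R^{\Z}$.

We claim that $\mathcal P$ is compact. Consider pure sequences $\pi_{h_i,Z_i}$ for $i\ge1$. Since $\pi_{h+2,Z-1}=\pi_{h,Z}$, we may assume that $h_i\in\{0,1\}$. After passing to a subsequence, $h_i=h$ and $|Z_i|$ are constant, and the elements of $Z_i$, listed in order, are either constant or tend to $\pm\infty$. Let $Z$ be the set of constant elements, and $r$ the number of those tending to $+\infty$. Then $\pi_{h_i,Z_i}/\prod_{z\in Z_i\setminus Z}|z|$ converges pointwise to $\pi_{h+r,Z}$. This proves the claim.

Now let $t$ be a limit of finite nonnegative combinations $t_i$. Write $t_i(n)=\int_{\mathcal P}\pi(n)\,d\mu_i(\pi)$ with $\mu_i$ a positive measure of finite support. The total mass of $\mu_i$ is $t_i(0)+\dots+t_i(m+1)$, which is bounded. Hence a subsequence of the $\mu_i$ converges weakly to a positive measure $\mu$. Evaluation at $n$ is continuous on $\mathcal P$, so $t(n)=\int_{\mathcal P}\pi(n)\,d\mu(\pi)$. As $\mathcal P$ is countable, this integral is a series.
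\end{proof}

\section{Decomposition of (co)homology}

In this section we prove the decomposition theorem. Three lemmas precede it.

Let $R$ be a commutative ring, and give $S=R[\chi_1,\dots,\chi_c]$ its standard grading, where $c\ge1$. A \emph{graded complex} is a cochain complex $U$ of graded $S$-modules. Its component $U_j$ of internal degree $j$ is a complex of $R$-modules. We write $K(U)=U\otimes^{\mathbf L}_SR$. Thus $K(U)_j$ is the total complex of the Koszul complex
\[
0\to U_{j-c}\to U_{j-c+1}^{\,c}\to\dots\to U_{j-1}^{\,c}\to U_j\to0,
\]
with $U_j$ in column zero. The first lemma is the construction of pure resolutions from \cite[Section 5]{ES1}, carried out over the integers.

\begin{lemma}\label{filtration}
Let $j_0<\dots<j_c$ be integers, and put $w_q=\prod_{p\ne q}|j_q-j_p|^{-1}$. There are a positive integer $b$ and a finite set $J\subset\Z$, depending only on the $j_q$, with the following property. If $U$ is a graded complex and $K(U)_j$ is acyclic for all $j\in J$, then there is an acyclic complex $C$ of $R$-modules with a filtration $C=F^0\supseteq F^1\supseteq\dots\supseteq F^{c+1}=0$ such that
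\[
\H^n(F^q/F^{q+1})\cong\H^{n-q}(U_{j_q})^{\,bw_q}
\]
for all $n$ and all $0\le q\le c$.
\end{lemma}

\begin{proof}
Put $B=\Z[\chi_1,\dots,\chi_c]$, $e=j_c-j_0$, and $a_p=j_p-j_{p-1}-1$ for $1\le p\le c$. Let $\PP$ be the product of the projective spaces $\PP^{a_p}_\Z$. Let $g_p$ be the polynomial of degree $a_p$ in one variable $u$ whose coefficients are the homogeneous coordinates of $\PP^{a_p}$, and let $g_0=\sum_r\chi_ru^{r-1}$. The product $g_0g_1\cdots g_c$ has $e$ coefficients, and each is a section of $\mathcal O(1,\dots,1)\otimes B(1)$. A product of nonzero polynomials over a field is nonzero. Hence the Koszul complex on these sections is exact wherever some $\chi_r$ is invertible. Twist it so that its term in cohomological degree $s$, for $0\le s\le e$, is
\[
{\textstyle\bigwedge^s}\Z^e\otimes\mathcal O(x-j_1,\dots,x-j_c)\otimes B(x),\qquad x=j_0+s.
\]

Let $G$ be its total \v Cech complex for the standard affine cover of $\PP$. This is a bounded complex of graded free $B$-modules. Its cohomology is finitely generated over $B$ and is killed by a power of each $\chi_r$, so it is finitely generated over $\Z$. Consequently $G$ lies in the thick subcategory generated by the modules $\Z(j)$, for $j$ in some finite set $J$. Since $(\Z(j)\otimes_B^{\mathbf L}U)_0=K(U)_j$, the complex $(G\otimes_BU)_0$ is acyclic. Filter it by $s$.

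The sheaf $\mathcal O(x-j_p)$ on $\PP^{a_p}$ has no cohomology if $j_{p-1}<x<j_p$. Otherwise its cohomology is free of rank
\[
\frac1{a_p!}\prod_{j_{p-1}<y<j_p}|x-y|,
\]
and lies in degree $0$ if $x\ge j_p$, and in degree $a_p$ if $x\le j_{p-1}$. A bounded complex of free abelian groups with free cohomology is homotopy equivalent to its cohomology. Thus the subquotient with index $s$ is acyclic unless $x$ is one of the $j_q$. For $x=j_q$ it is equivalent to a sum of copies of $U_{j_q}$, shifted to degree
\[
s+\sum_{p>q}a_p=q+\sum_pa_p.
\]
Since $\binom es=e!/\prod|x-y|$, with the product taken over the integers $y\ne x$ in $[j_0,j_c]$, the number of copies is $bw_q$, where $b=e!/\prod_p a_p!$. We obtain $C$ by shifting and by merging the acyclic subquotients with their neighbors.
\end{proof}

The second lemma places any finite portion of the stable (co)homology inside a graded complex to which Lemma \ref{filtration} applies.

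\begin{lemma}\label{model}
Let $A$ be a local ring, $M$ a finitely generated $A$-module of finite CI-dimension and complexity $c\ge1$, and $N$ an $A$-module. Let $t$ be one of the functions
\[
n\mapsto\ell\bigl(\Tatetor^A_{-n}(M,N)\bigr),\qquad n\mapsto\ell\bigl(\Tateext_A^n(M,N)\bigr),
\]
and suppose that its values are finite. Given finite intervals $I,J\subset\Z$, there are a ring $R$, an integer $\lambda>0$ and a graded complex $U$ over $R[\chi_1,\dots,\chi_c]$ such that, for every $j\in J$:
\begin{enumerate}
\item $K(U)_j$ is acyclic;
\item the total cohomology of $U_j$ has finite length;
\item $\ell(\H^i(U_j))=\lambda\,t(i+2j)$ for all $i\in I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $A\to R\leftarrow Q$ as in Section 2, with a regular sequence of length $c$ and with $\lambda=\ell(R/\m R)$ finite. Put $N'=R\otimes_AN$. For a large integer $s$, let
\[
M_s=R\otimes_A\Coker(\mathbf T_{-s+1}\to\mathbf T_{-s}).
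\]
This module has Gorenstein dimension zero over $R$, and it shares a syzygy with $R\otimes_AM$. Hence $\pd_QM_s$ is finite, and it equals $c$ by the Auslander--Buchsbaum formula. Let $F$ be a $Q$-free resolution of $M_s$ of length $c$, and let $D$ be the graded $R$-dual of $S$, with each $\chi_r$ of cohomological degree two. By \cite[Theorems 7.1 and 7.2]{Ei}, which extend \cite{Sh}, a system of higher homotopies on $F$ makes $D\otimes_QF$ an $R$-free resolution of $M_s$, with an $S$-linear differential.

In the two respective cases, put
\[
V_j=(D\otimes_QF\otimes_RN')[2j-s],\qquad V_j=\Hom_R(D\otimes_QF,N')[2j+s].
\]
Then $V=\bigoplus_jV_j$ is a graded complex. The Koszul complex of $\chi_1,\dots,\chi_c$ on $D$ is split exact except for one copy of $R$. Therefore $K(V)_j$ is quasi-isomorphic to $(F\otimes_QN')[2j-s-c]$ in the first case, and to $\Hom_Q(F,N')[2j+s]$ in the second. In both cases,
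\begin{equation}\label{range}
\ell(\H^i(V_j))=\lambda\,t(i+2j)\quad\text{and}\quad\H^i(K(V)_j)=0\qquad\text{if }|i+2j|<s-c.
\end{equation}

We now truncate $V$ and repair the damage. Let $J'=[\min J-c,\max J]$ and $e=(c+1)(|J|+1)$. Choose $a,b$ with $I\subseteq[a+e,b-e]$, and then choose $s$ so that \eqref{range} applies to all $i\in[a,b]$ and $j\in J'$. Call a graded complex $U$ \emph{$r$-close} if the total cohomology of $U_j$ has finite length for all $j\in J'$, and if
\[
\H^i(U_j)\cong\H^i(V_j)\quad\text{and}\quad\H^i(K(U)_j)=0\qquad\text{for }j\in J,\ a+r\le i\le b-r.
\]
The Koszul complex has length $c$, so the soft truncation $\tau_{\ge a}\tau_{\le b}V$ is $(c+1)$-close.

Let $U$ be $r$-close, and let $j\in J$. After replacing $U$ by a semifree resolution, we have $K(U)\simeq U/(\chi)U$. Regard $E=(U/(\chi)U)_j$ as a graded complex concentrated in internal degree $j$, and let $U'$ be the kernel of the surjection $U\to E$. The induced map $K(U)_j\to K(E)_j=E$ is a quasi-isomorphism, and $K(E)_{j'}=0$ for $j'<j$. Hence $K(U')_j$ is acyclic, and $K(U')_{j'}\simeq K(U)_{j'}$ for $j'<j$. The cohomology of $E$ has finite length and vanishes in the degrees $[a+r,b-r]$. Moreover, every $K(E)_{j'}$ is a sum of complexes $E[p]$ with $0\le p\le c$. The long exact sequences now show that $U'$ is $(r+c+1)$-close.

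Start with the truncation, and perform this step for each $j\in J$ in increasing order. The result is $e$-close and satisfies (1). It therefore satisfies (2) and (3) as well.
\end{proof}

The third lemma is the numerical decomposition. For an integer $h$ and a finite set $Z\subset\Z$, define a function on $\Z\times\Z$ by
\[
\sigma_{h,Z}(i,j)=\begin{cases}\prod_{z\in Z}|j-z|&\text{if }i=h+\#\{z\in Z\mid z>j\},\\0&\text{otherwise.}\end{cases}
\]

\begin{lemma}\label{greedy}
Let $c\ge2$ and $W=\{1,\dots,L\}$, with $L>c$. Let $U$ be a graded complex such that the total cohomology of $U_j$ has finite length for $j\in W$, and such that a filtered complex as in Lemma \ref{filtration} exists for all $j_0<\dots<j_c$ in $W$. Then the function $\gamma(i,j)=\ell(\H^i(U_j))$ on $\Z\times W$ is a finite nonnegative combination of functions $\sigma_{h,Z}$ with $Z\subset W$ and $|Z|=c-1$.
\end{lemma}

\begin{proof}
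We first derive the inequalities that drive the algorithm. For a complex $X$ whose total cohomology has finite length, put
\[
e_n(X)=\sum_{i\ge n}(-1)^{i-n}\ell(\H^i(X)).
\]
If $0\to X'\to X\to X''\to0$ is exact, then the long exact sequence gives
\begin{equation}\label{subadd}
e_n(X)\le e_n(X')+e_n(X''),\qquad e_n(X'')\le e_n(X)+e_{n+1}(X').
\end{equation}
Let $C$ be the complex attached to $j_0<\dots<j_c$, write $C_q=F^q/F^{q+1}$, and let $-1\le p<c$. Since $C$ is acyclic, $e_{n+1}(F^{p+1})=e_n(C/F^{p+1})$. Hence \eqref{subadd} yields
\begin{equation}\label{ineq}
e_{n+1}(C_{p+1})\le e_n(C/F^{p+1})+e_{n+2}(F^{p+2})\le\sum_{q\le p}e_n(C_q)+\sum_{q\ge p+2}e_{n+2}(C_q).
\end{equation}

Put $m=c-1$. A \emph{staircase} is a function $\rho\colon\Z\to\Z$ with $\rho(j-1)-\rho(j)\in\{0,1\}$ and $\rho(j+L)=\rho(j)-m$ for all $j$. Its \emph{roots} are the $m$ elements $z\in W$ with $\rho(z-1)>\rho(z)$. Let $Z$ be the set of roots, and put
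\[
P_\rho(x)=\prod_{z\in Z}(x-z),\qquad\sigma_\rho=\sigma_{\rho(L),Z}.
\]
For $j\in W$, the only possible nonzero value of $\sigma_\rho(-,j)$ is
\[
\sigma_\rho(\rho(j),j)=|P_\rho(j)|=(-1)^{\rho(j)-\rho(L)}P_\rho(j).
\]
Write $j^+$ for the successor of $j$ in $W$, with $L^+=1$. A \emph{corner} is an element $j\in W\setminus Z$ with $j^+\in Z$. Lowering $\rho$ by one on $j+L\Z$, where $j$ is a corner, gives another staircase.

Suppose that we have a staircase $\rho$ and an expression
\begin{equation}\label{state}
\gamma=\gamma'+\sum_{\rho'\ge\rho}\lambda_{\rho'}\sigma_{\rho'}
\end{equation}
on $\Z\times W$, where the sum is finite, $\lambda_{\rho'}\ge0$, $\gamma'\ge0$, and $\gamma'(i,j)=0$ for $i>\rho(j)$. To begin with, we can take $\gamma'=\gamma$ and $\rho$ sufficiently large. For $j\in W\setminus Z$ put
\[
u(j)=\gamma'(\rho(j),j)/|P_\rho(j)|.
\]
We claim that $u(j)\ge u(j^+)$ whenever neither $j$ nor $j^+$ is a root.

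List the set $Z\cup\{j,j^+\}$ as $j_0<\dots<j_c$, and let $j^+=j_{p+1}$. Thus either $j=j_p$, or $p=-1$ and $j=j_c=L$. Put $\tau_q=\rho(j_q)+1$ if $j_q$ is a root, and $\tau_q=\rho(j_q)$ otherwise. Put $n=\rho(j^+)+p$. Counting roots gives, in both cases,
\[
\tau_q+q=\begin{cases}n&\text{if }q\le p,\\n+1&\text{if }q=p+1,\\n+2&\text{if }q\ge p+2.\end{cases}
\]
For a finitely supported function $\delta$ on $\Z\times W$, define
\[
\Phi(\delta)=\sum_{q=0}^c\ \sum_{i\ge\tau_q}(-1)^{i+q-n}\,w_q\,\delta(i,j_q).
\]
Inequality \eqref{ineq} says precisely that $\Phi(\gamma)\ge0$.

Next, let $\rho'\ge\rho$. We check that every nonzero value of $\sigma_{\rho'}(-,j_q)$ appears in the sum $\Phi(\sigma_{\rho'})$. This is clear if $j_q\notin Z$. If $j_q$ is a root of $\rho$ but not of $\rho'$, then
\[
\rho'(j_q)=\rho'(j_q-1)\ge\rho(j_q-1)=\tau_q.
\]
If $j_q$ is a root of $\rho'$, there is no nonzero value. It follows that
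\[
\Phi(\sigma_{\rho'})=\pm\sum_{q=0}^c(-1)^qw_qP_{\rho'}(j_q).
\]
This is a divided difference of order $c$ of a polynomial of degree $c-1$, so it is zero. By \eqref{state} we obtain $\Phi(\gamma')\ge0$. Since $\gamma'$ vanishes above $\rho$, only two terms of $\Phi(\gamma')$ survive, and
\[
\Phi(\gamma')=\frac{u(j)-u(j^+)}{|j-j^+|}.
\]
The claim follows.

Since $Z$ is nonempty, the claim shows that $u$ attains its minimum $\lambda\ge0$ at a corner $j$. The function $\gamma'-\lambda\sigma_\rho$ is nonnegative and vanishes at $(\rho(j),j)$. We therefore obtain an expression \eqref{state} for the staircase lowered at $j$. Each such step decreases $\sum_{j\in W}\rho(j)$ by one, and $\rho$ varies by at most $m$ on $W$. After finitely many steps $\rho$ lies below the support of $\gamma$. Then $\gamma'=0$, because $0\le\gamma'\le\gamma$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
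Let $A$ be a local ring, $M$ a finitely generated $A$-module of finite CI-dimension and complexity $c$, and $N$ any $A$-module. If $\Tatetor^A_n(M,N)$ has finite length for all $n$, then there are real numbers $\lambda_\pi\ge0$, indexed by the pure sequences $\pi$ of degree less than $c$, such that
\[
\ell\bigl(\Tatetor^A_n(M,N)\bigr)=\sum_\pi\lambda_\pi\,\pi(n)\qquad\text{for all }n\in\Z.
\]
The same statement holds with $\Tateext_A^n(M,N)$ in place of $\Tatetor^A_n(M,N)$.
\end{theorem}

\begin{proof}
The class of pure sequences of a given degree is stable under $n\mapsto-n$, so it suffices to treat the functions $t$ of Lemma \ref{model}. If $c=0$, then $t=0$. If $c=1$, then Lemma \ref{model}(1) says that $U_{j-1}\to U_j$ is a quasi-isomorphism. In that case $t$ has period two, and it is a combination of the two pure sequences of degree zero.

Suppose that $c\ge2$. Fix an integer $r>0$, and let $W=\{1,\dots,L\}$ with $L>4r+c$. Choose a finite interval $J\supseteq W$ containing the sets given by Lemma \ref{filtration} for all $j_0<\dots<j_c$ in $W$. Choose a finite interval $I$ containing $n-2j$ for all $|n|\le r$ and $j\in W$. Lemmas \ref{model}, \ref{filtration} and \ref{greedy} provide finitely many pairs $(h,Z)$ with $|Z|=c-1$, and numbers $\lambda_{h,Z}\ge0$, such that
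\begin{equation}\label{unfolded}
t(n)=\sum_{(h,Z)}\lambda_{h,Z}\,\sigma_{h,Z}(n-2j,j)\qquad\text{for }|n|\le r\text{ and }j\in W.
\end{equation}

Let $\nu$ be the function attached to $(h,Z)$ in Definition \ref{pure}. Then $\sigma_{h,Z}(n-2j,j)$ equals $\pi_{h,Z}(n)$ if $\nu(j)=n$, and it is zero otherwise. Call $(h,Z)$ \emph{inner} if every integer $j$ with $|\nu(j)|\le r$ belongs to $W$, and put
\[
t'=\frac1L\sum_{(h,Z)\text{ inner}}\lambda_{h,Z}\,\pi_{h,Z}.
\]
For $|n|\le r$ we have
\[
L\,t'(n)=\sum_{j\in W}\ \sum_{(h,Z)\text{ inner}}\lambda_{h,Z}\,\sigma_{h,Z}(n-2j,j).
\]
By \eqref{unfolded}, the second sum lies between $0$ and $t(n)$ for each $j$. It equals $t(n)$ when $2r<j\le L-2r$. Indeed, $\nu$ is strictly increasing, so any pair with $\nu(j)=n$ for such a $j$ is inner. Consequently
\[
(1-4r/L)\,t(n)\le t'(n)\le t(n)\qquad\text{for }|n|\le r.
\]
Letting $r$ and $L/r$ tend to infinity, we see that $t$ is a pointwise limit of finite nonnegative combinations of pure sequences of degree $c-1$. Lemma \ref{closed} completes the proof.
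\end{proof}

In the next two corollaries, $A$, $M$, $N$ and $c$ are as in the theorem, and $t(n)$ denotes either $\ell(\Tatetor^A_n(M,N))$ or $\ell(\Tateext_A^n(M,N))$, assumed finite for all $n$. The first shows that the growth of the lengths can take the place of the complexity of $M$.

\begin{corollary}\label{growth}
Suppose that $t(n)=O(|n|^{e-1})$ as $n\to+\infty$, or as $n\to-\infty$. Then only pure sequences of degree less than $\min\{c,e\}$ occur in the decomposition of $t$. In particular, the set of $n$ with $t(n)\ne0$ is a union of chains of excess less than $\min\{c,e\}$.
\end{corollary}

\begin{proof}
Each term $\lambda_\pi\pi$ is bounded above by $t$.
\end{proof}

The second is the quantitative form of \cite[Theorems 3.2 and 3.3]{BJ}, which assert that the left side vanishes when the right side does. We show in Example \ref{sharp} that none of the coefficients can be lowered.

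\begin{corollary}\label{estimate}
Suppose that $c\ge1$. Let $q$ be a positive odd number, $i\ge1$ and $\varepsilon=\pm1$. Then, for every $n\in\Z$,
\[
t\bigl(n+\varepsilon(c-1)q+\varepsilon i(q+1)\bigr)\le\sum_{p=0}^{c-1}\binom{c+i-1}{p}\binom{c+i-p-2}{i-1}\,t(n+\varepsilon pq).
\]
\end{corollary}

\begin{proof}
Since both signs are allowed, we may assume that $t$ is as in Lemma \ref{model}. Put $j_p=p(q+1)/2$ for $0\le p<c$, and $j_c=(c-1+i)(q+1)/2$. The coefficient of $t(n+\varepsilon pq)$ above is then $w_p/w_c$. Apply Lemma \ref{model} with large intervals, and then Lemma \ref{filtration}. We have $\H^{n+1}(F^c)\cong\H^n(C/F^c)$, whence
\[
w_c\,t(n+1-c+2j_c)\le\sum_{p<c}w_p\,t(n-p+2j_p).
\]
This is the case $\varepsilon=1$. For $\varepsilon=-1$, use the integers $-j_c<\dots<-j_0$ and the isomorphism $\H^{n+c-1}(C/F^1)\cong\H^{n+c}(F^1)$.
\end{proof}

\begin{example}
Let $c=2$, and put $\Delta(n)=t(n-2)-2t(n)+t(n+2)$. For a pure sequence of degree zero this function vanishes. For $\pi_{h,\{0\}}$ it is $1$ at $h$ and $h+1$, and $0$ elsewhere. Theorem \ref{main} therefore gives numbers $\lambda_n\ge0$ with $\Delta(n)=\lambda_{n-1}+\lambda_n$. Thus the lengths are convex along the even integers and along the odd integers. More generally,
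\[
\Delta(n)-\Delta(n+1)+\dots+\Delta(n+2r)\ge0
\]
for all $n$ and all $r\ge0$.
\end{example}

\section{Realization of pure sequences}

For this section we fix a field $k$ and positive integers $c$ and $d$. Let $Q$ be the power series ring over $k$ in variables $x_{ri}$ and $y_{ri}$, for $1\le r\le c$ and $1\le i\le d$. Put
\[
f_r=\sum_{i=1}^dx_{ri}y_{ri},\qquad R=Q/(f_1,\dots,f_c),\qquad X=R/(x),\qquad N=R/(y).
\]
The ring $R$ is a complete intersection of codimension $c$ and dimension $2cd-c$, and $X$ and $N$ are regular rings of dimension $cd$. For $d=1$, these are the rings and modules used in \cite[Example 4.1]{Jo1} to produce $c$ consecutive vanishing $\Tor$ modules.

We write $\Dsg(R)$ for the quotient of the bounded derived category of finitely generated $R$-modules by the perfect complexes. For any Gorenstein local ring, this quotient is equivalent to the stable category of maximal Cohen--Macaulay modules, and stable homology is a functor on it; see \cite{Bu}.

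\begin{theorem}\label{realize}
Let $t$ be a finite sum of pure sequences of degree less than $c$. Then there is a maximal Cohen--Macaulay $R$-module $M$ with
\[
\ell\bigl(\Tatetor^R_n(M,N)\bigr)=t(n)\qquad\text{for all }n\in\Z.
\]
\end{theorem}

Since $\Tatetor^R_n(M,N)\cong\Tateext_R^{-n-1}(\Hom_R(M,R),N)$, the same sequences also occur as lengths of stable cohomology.

\begin{proof}
Direct sums add the sequences of lengths, and syzygies and cosyzygies translate them. We may therefore assume that $t=\pi=\pi_{0,Z}$, where $Z=\{z_1,\dots,z_m\}$ and $m<c$. Put $S=k[\chi_1,\dots,\chi_c]$.

Let $\varphi\colon(\PP^1)^m\to\PP^m\subseteq\PP^{c-1}=\operatorname{Proj}S$ be the finite map given by multiplication of linear forms, followed by a linear embedding. As in \cite[Section 6]{ES1}, put
\[
\mathcal V=\varphi_*\mathcal O(-z_1-1,\dots,-z_m-1).
\]
The K\"unneth formula gives $\dim_k\H^i(\mathcal V(j))=\sigma_{0,Z}(i,j)$. Let $V$ be the sum over $j$ of the \v Cech complexes of the sheaves $\mathcal V(j)$. This is a graded complex over $S$. Each of its terms is a sum of modules on which some $\chi_r$ acts invertibly, so $K(V)$ is acyclic.

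For an integer $a$, the subcomplex $V_{\ge a}=\bigoplus_{j\ge a}V_j$ has finitely generated cohomology. Let $G$ be its minimal graded free resolution, which has a finite basis. The complex $K(V_{\ge a})_j$ is acyclic unless $a\le j<a+c$, and it has no cohomology above degree $m$. Regard $G$ as a differential graded $S$-module, by assigning the total degree $i+2j$ to an element of cohomological degree $i$ and internal degree $j$. Then the basis elements of $G$ have total degree at most $2a+3c$, and
\begin{equation}\label{HG}
\dim_k\H^n(G)=\pi(n)\qquad\text{for }n\ge2a+m.
\end{equation}

By \cite[Theorem 4]{Ta}, the module $X$ has the $R$-free resolution
\[
P=R\langle e_{ri},T_r\rangle,\qquad\partial e_{ri}=x_{ri},\qquad\partial T_r=\sum_iy_{ri}e_{ri},
\]
with exterior variables $e_{ri}$ of degree one and divided power variables $T_r$ of degree two. Let $\chi_r$ act on $P$ as $\partial/\partial T_r$. These are commuting chain maps. The complex $P\otimes_RN$ is the tensor product of the Koszul complex of the $x_{ri}$ on $k[[x]]$ with the divided power algebra $k\langle T_1,\dots,T_c\rangle$, the latter having zero differential. Thus $P\otimes_RN$ admits an $S$-linear quasi-isomorphism to the graded $k$-dual of $S$.

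Put $Y=\Hom_S(G,P)$. This is a complex of finitely generated free $R$-modules. It has a finite filtration with one subquotient $P[u]$ for each basis element of $G$ of total degree $u$. In particular, its homology is bounded, lies in degrees at most $2a+3c$, and is supported on the support of $X$. Moreover,
\[
Y\otimes_RN\cong\Hom_S(G,P\otimes_RN)\simeq\Hom_k(G,k).
\]
Let $M$ be a maximal Cohen--Macaulay module isomorphic to $Y$ in $\Dsg(R)$. The supports of $X$ and $N$ meet only in the maximal ideal, so the function $t'(n)=\ell(\Tatetor^R_n(M,N))$ has finite values. Put $v=2a+3c+\dim R$. A complete resolution of $M$ can be chosen to agree with $Y$ in degrees at least $v$. By \eqref{HG}, we conclude that $t'(n)=\pi(n)$ for all $n>v$.

It remains to extend this equality to all $n$. Choose $n_0$ in the support of $\pi$ so that all the steps to the left of $n_0$ have size two, and choose $a$ so small that $v\le n_0-m-2$. Let $\pi'$ be a pure sequence that occurs in a decomposition of $t'$. By Corollary \ref{growth}, its support is a chain of excess at most $m$, and so this chain contains an element $n_1$ with $v<n_1\le n_0$. From $n_1$ on, it is contained in the support of $\pi$, which has excess $m$ on that range. Omitting an element of the support of $\pi$ would increase the excess by two. Hence the two chains agree from $n_1$ on, and both have only steps of size two to the left of $n_1$. Thus $\pi'=\pi$. It follows that $t'$ is a multiple of $\pi$, and therefore equal to it.
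\end{proof}

Combining this with Theorem \ref{main} and Lemma \ref{closed} gives the description announced in the introduction.

\begin{corollary}\label{cone}
Fix $c\ge1$. Consider all sequences $n\mapsto\ell(\Tatetor^A_n(M,N))$ with finite values, where $A$ is a local ring and $M$ has finite CI-dimension and complexity at most $c$. The pointwise closure of the set of their positive multiples consists precisely of the convergent nonnegative series in the pure sequences of degree less than $c$. In particular, a linear inequality involving finitely many of the lengths holds for all such $A$, $M$ and $N$ if and only if it holds for all pure sequences of degree less than $c$. The same is true for stable cohomology.
\end{corollary}

\begin{example}\label{sharp}
We show that the coefficients in Corollary \ref{estimate} are optimal. By symmetry we may take $\varepsilon=1$. With the integers $j_p$ from its proof, fix $r$ with $0\le r<c$, and let
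\[
Z=\{j_p\mid 0\le p<c,\ p\ne r\},\qquad h=n+1-c.
\]
Then $\nu(j_c)=n+(c-1)q+i(q+1)$. Furthermore, $\nu(j_p)=n+pq$ for $r\le p<c$, and $\nu(j_p)=n+pq-1$ for $p<r$. For $z\in Z$, the sequence $\pi_{h,Z}$ vanishes both at $\nu(z)$ and at $\nu(z)+1$. Hence only the term with index $r$ on the right side of the inequality is nonzero. Since
\[
\pi_{h,Z}(\nu(j_c))/\pi_{h,Z}(\nu(j_r))=w_r/w_c,
\]
equality holds for $\pi_{h,Z}$, which is a sequence of lengths by Theorem \ref{realize}.
\end{example}

The ring $R$ has positive dimension. The next theorem shows that dimension zero imposes no further restriction, if the codimension is allowed to grow. The idea of using $K$-theory to shrink the support of a module comes from Roberts and Srinivas \cite{RS}.

\begin{theorem}\label{artinian}
Let $t$ be a finite sum of pure sequences. Then there are an Artinian complete intersection $A$ with residue field $k$, and finitely generated $A$-modules $M'$ and $N'$, such that
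\[
\ell\bigl(\Tatetor^A_n(M',N')\bigr)=t(n)\qquad\text{for all }n\in\Z.
\]
\end{theorem}

\begin{proof}
Choose $c$ so that all the summands of $t$ have degree less than $c-1$, and take $d=c$. Let $M$ be the $R$-module constructed in Theorem \ref{realize}. In $\Dsg(R)$ it is a sum of shifts of the complexes $Y$ from that proof. For each of these, $\mathcal V$ is supported on a proper linear subspace, so the cohomology of $G$ is torsion over $S$. Hence $G$ has as many basis elements of even total degree as of odd total degree. It follows that $M$ lies in the triangulated subcategory of $\Dsg(R)$ generated by $X$, and that its class in the Grothendieck group of this subcategory is zero.

Consider the ideal
\[
\mathfrak a=(x)+\prod_{r=1}^c(y_{r1},\dots,y_{rd})
\]
of $R$. Let $\p$ be a prime not containing $\mathfrak a$. If $\p$ does not contain $(x)$, then $X_\p=0$. Otherwise, for each $r$ some $y_{ri}$ is a unit at $\p$, and $R_\p$ is regular. In both cases $X_\p$ has finite projective dimension. Since $\dim R/\mathfrak a=cd-d$ and $d=c$, the ideal $\mathfrak a$ has grade $cd$ on $R$. It also has grade $cd$ on $N$, because $\mathfrak a+(y)$ is the maximal ideal. By prime avoidance, $\mathfrak a$ contains a sequence $g=g_1,\dots,g_{cd}$ which is regular on both $R$ and $N$. We write $g^s$ for the sequence of $s$th powers.

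Let $\mathcal A$ be the class of objects of $\Dsg(R)$ that are isomorphic to complexes with homology supported on $V(g)$. Every morphism from a perfect complex $E$ to such a complex factors through the tensor product of $E$ with the Koszul complex on $g^s$, for large $s$. By Verdier's criterion, the quotient of the category of these complexes by the perfect ones among them embeds fully in $\Dsg(R)$; see also \cite{Or}. Hence $\mathcal A$ is a strictly full triangulated subcategory.

The endomorphism ring of $X$ in $\Dsg(R)$ is a finitely generated $R$-module supported on $V(\mathfrak a)$. It is therefore killed by $g^s$ for large $s$. Consequently, the Koszul complex of $g^s$ on $X$, which belongs to $\mathcal A$, is isomorphic in $\Dsg(R)$ to a sum of shifts of $X$ that includes $X$ itself. Thus $X$ lies in the thick closure $\mathcal T$ of $\mathcal A$. So does $M$, and $[M]=0$ in $K_0(\mathcal T)$.

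Thomason's theorem \cite[Theorem 2.1]{Th} states that an object of an essentially small triangulated category belongs to a dense, strictly full, triangulated subcategory if and only if its class comes from the Grothendieck group of that subcategory. We conclude that $M$ belongs to $\mathcal A$.

A bounded complex with finitely generated homology supported on $V(g)$ is quasi-isomorphic to a bounded complex of finitely generated modules over $\bar R=R/(g^s)$, for some $s$. The ring $\bar R$ is a complete intersection, and it has finite projective dimension over $R$. Hence there is a maximal Cohen--Macaulay $\bar R$-module $C$ with $C\cong M$ in $\Dsg(R)$.

Put $N'=N/(g^s)N$, which has finite length. Since $g^s$ is regular on $R$ and on $N$, we have
\[
\Tor^{\bar R}_n(C',N')\cong\Tor^R_n(C',N)
\]
for every $\bar R$-module $C'$ and every $n$. Apply this, with $n>\dim R$, to the $j$th cosyzygy $C'$ of $C$ over $\bar R$. That module is isomorphic to $C[j]$ in both $\Dsg(\bar R)$ and $\Dsg(R)$. As $j$ is arbitrary, we obtain
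\[
\Tatetor^{\bar R}_n(C,N')\cong\Tatetor^R_n(C,N)\cong\Tatetor^R_n(M,N)\qquad\text{for all }n\in\Z.
\]

Finally, choose a system of parameters $g'$ of $\bar R$ that annihilates $N'$, and put $A=\bar R/(g')$ and $M'=C/(g')C$. A complete resolution of $C$ over $\bar R$ reduces modulo $g'$ to a complete resolution of $M'$ over $A$. Therefore $\Tatetor^A_n(M',N')\cong\Tatetor^{\bar R}_n(C,N')$ for all $n$.
\end{proof}

By Corollary \ref{growth}, the sequences of lengths over Artinian complete intersections that are $O(|n|^{c-1})$ thus generate the same closed cone as in Corollary \ref{cone}. We record two special cases.

\begin{corollary}\label{special}
Let $k$ be a field.
\begin{enumerate}
\item There are finitely generated modules $M'$ and $N'$ over an Artinian complete intersection $A$ with residue field $k$ such that $\Tor^A_n(M',N')$ is $k$ for all even $n>0$, and zero for all odd $n$.
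\item Given nonnegative integers $a_1,\dots,a_r$, there are such $A$, $M'$ and $N'$, and an integer $\lambda>0$, with $\ell(\Tor^A_n(M',N'))=\lambda a_n$ for $1\le n\le r$.
\end{enumerate}
\end{corollary}

\begin{proof}
Over an Artinian Gorenstein ring, stable and ordinary homology agree in positive degrees. For (1), apply Theorem \ref{artinian} to $\pi_{0,\emptyset}$. For (2), choose for each $n\in[1,r]$ a chain that meets $[1,r]$ only in $n$, and apply the theorem to a suitable sum of the corresponding pure sequences.
\end{proof}

Jorgensen \cite[Theorem 3.1]{Jo1} proved that, over an Artinian complete intersection, one even and one odd zero sufficiently far out force all higher $\Tor$ modules to vanish. This is the starting point of \cite[Theorem 3.8]{BJ}. Part (1) shows that both parities are needed. Part (2) shows that no bound in terms of the dimension of the ring can hold for the number of consecutive zeros near the origin.

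\begin{remark}
The converse statements in this section allow the two modules to vary independently, and they concern the stable range only. For $N=k$, Theorem \ref{main} constrains the Betti numbers of a complete resolution, but these satisfy further inequalities, which we do not determine. Nor do we determine the sequences that occur for a pair $(M,M)$. In particular, the Huneke--Wiegand conjecture over complete intersections is not settled by these results.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Au} M.\ Auslander, \emph{Modules over unramified regular local rings}, Illinois J.\ Math.\ 5 (1961), 631--647.

\bibitem{AB1} L.\ L.\ Avramov, R.-O.\ Buchweitz, \emph{Support varieties and cohomology over complete intersections}, Invent.\ Math.\ 142 (2000), 285--318.

\bibitem{AB2} L.\ L.\ Avramov, R.-O.\ Buchweitz, \emph{Homological algebra modulo a regular sequence with special attention to codimension two}, J.\ Algebra 230 (2000), 24--67.

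\bibitem{AGP} L.\ L.\ Avramov, V.\ N.\ Gasharov, I.\ V.\ Peeva, \emph{Complete intersection dimension}, Publ.\ Math.\ Inst.\ Hautes \'Etudes Sci.\ 86 (1997), 67--114.

\bibitem{Be} P.\ A.\ Bergh, \emph{On the vanishing of (co)homology over local rings}, J.\ Pure Appl.\ Algebra 212 (2008), 262--270.

\bibitem{BJ} P.\ A.\ Bergh, D.\ A.\ Jorgensen, \emph{On the vanishing of homology for modules of finite complete intersection dimension}, arXiv:0904.2846.

\bibitem{BEKS} C.\ Berkesch, D.\ Erman, M.\ Kummini, S.\ V.\ Sam, \emph{Shapes of free resolutions over a local ring}, Math.\ Ann.\ 354 (2012), 939--954.

\bibitem{BS} M.\ Boij, J.\ S\"oderberg, \emph{Graded Betti numbers of Cohen--Macaulay modules and the multiplicity conjecture}, J.\ Lond.\ Math.\ Soc.\ 78 (2008), 85--106.

\bibitem{Bu} R.-O.\ Buchweitz, \emph{Maximal Cohen--Macaulay modules and Tate cohomology}, Math.\ Surveys Monogr.\ 262, Amer.\ Math.\ Soc., 2021.

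\bibitem{BW} J.\ Burke, M.\ E.\ Walker, \emph{Matrix factorizations in higher codimension}, Trans.\ Amer.\ Math.\ Soc.\ 367 (2015), 3323--3370.

\bibitem{Da} H.\ Dao, \emph{Asymptotic behavior of Tor over complete intersections and applications}, arXiv:0710.5818.

\bibitem{Ei} D.\ Eisenbud, \emph{Homological algebra on a complete intersection, with an application to group representations}, Trans.\ Amer.\ Math.\ Soc.\ 260 (1980), 35--64.

\bibitem{EE} D.\ Eisenbud, D.\ Erman, \emph{Categorified duality in Boij--S\"oderberg theory and invariants of free complexes}, J.\ Eur.\ Math.\ Soc.\ 19 (2017), 2657--2695.

\bibitem{ES1} D.\ Eisenbud, F.-O.\ Schreyer, \emph{Betti numbers of graded modules and cohomology of vector bundles}, J.\ Amer.\ Math.\ Soc.\ 22 (2009), 859--888.

\bibitem{ES2} D.\ Eisenbud, F.-O.\ Schreyer, \emph{Cohomology of coherent sheaves and series of supernatural bundles}, J.\ Eur.\ Math.\ Soc.\ 12 (2010), 703--722.

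\bibitem{Gu} T.\ H.\ Gulliksen, \emph{A change of ring theorem with applications to Poincar\'e series and intersection multiplicity}, Math.\ Scand.\ 34 (1974), 167--183.

\bibitem{Ho} M.\ Hochster, \emph{The dimension of an intersection in an ambient hypersurface}, Lecture Notes in Math.\ 862, Springer, 1981, 93--106.

\bibitem{Jo1} D.\ A.\ Jorgensen, \emph{Complexity and Tor on a complete intersection}, J.\ Algebra 211 (1999), 578--598.

\bibitem{Jo2} D.\ A.\ Jorgensen, \emph{Vanishing of (co)homology over commutative rings}, Comm.\ Algebra 29 (2001), 1883--1898.

\bibitem{Li} S.\ Lichtenbaum, \emph{On the vanishing of Tor in regular local rings}, Illinois J.\ Math.\ 10 (1966), 220--226.

\bibitem{Mu} M.\ P.\ Murthy, \emph{Modules over regular local rings}, Illinois J.\ Math.\ 7 (1963), 558--565.

\bibitem{Or} D.\ Orlov, \emph{Formal completions and idempotent completions of triangulated categories of singularities}, Adv.\ Math.\ 226 (2011), 206--217.

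\bibitem{RS} P.\ C.\ Roberts, V.\ Srinivas, \emph{Modules of finite length and finite projective dimension}, Invent.\ Math.\ 151 (2003), 1--27.

\bibitem{Sh} J.\ Shamash, \emph{The Poincar\'e series of a local ring}, J.\ Algebra 12 (1969), 453--470.

\bibitem{Ta} J.\ Tate, \emph{Homology of Noetherian rings and local rings}, Illinois J.\ Math.\ 1 (1957), 14--27.

\bibitem{Th} R.\ W.\ Thomason, \emph{The classification of triangulated subcategories}, Compositio Math.\ 105 (1997), 1--27.

\end{thebibliography}

\end{document}
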